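\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A sharp transmission law for solitary waves at interfaces in ordered and disordered Hertz-like granular chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
Abstract
\end{center}
We determine, up to constant factors, the fraction of its energy that a solitary wave delivers in its first impact on a half-chain with essentially arbitrary masses, stiffnesses and interaction exponents. The fraction is comparable to $\Lambda=\min_k(1/M_k+R_k)$, where $M_k$ and $R_k$ are the mass and static compression of the leading block of beads, and the constants are uniform over such half-chains. The proof treats the full discrete model, including gaps. For an interface between exponents $n_1>n_2$, a wave of small energy $E$ transmits a fraction of exact order $E^{(n_1-n_2)/(2n_1(n_2-1))}$, while in the opposite direction the fraction stays bounded below. Transmission is therefore not a function of the exponents alone, and the law suggests an explanation for a constant fitted in earlier simulations. We also find the size of the quasi-particle formed at the interface, the range of lengths over which an impurity acts as a rigid body, and the transmission laws for periodic, random and composite media. For a struck chain of any finite length, we show that reflection becomes total, uniformly for all time, if and only if $\Lambda\to0$.
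\\
\\
\noindent\textit{Keywords}: granular chain; Hertz-like contact; interfaces; solitary waves; energy transmission; quasi-particles

\section{Introduction and mathematical model}

A row of elastic beads that touch without being pressed together carries no linear sound. An impulse travels along it as a strongly nonlinear solitary wave \cite{Nes,Sen,Chong}. Such chains are of interest for impact protection, because the wave can be reflected or broken up where the properties of the chain change. The basic quantity is the fraction of the energy that crosses such a change.

Let $u_j$ be the displacement of bead $j$ and $v_j=\dot u_j$ its velocity. Contact $j$ joins beads $j$ and $j+1$ and stores the energy
\begin{equation}
 a_j(\delta_j)_+^{\nu_j},\qquad \delta_j=u_j-u_{j+1},\qquad x_+=\max(x,0).
\end{equation}
Spheres have $\nu_j=5/2$. A negative $\delta_j$ is a gap and costs no energy. The beads and contacts with $j<0$ form a uniform \emph{incident medium}, with bead mass $m$, prefactor $a$ and exponent $n_1>2$. Those with $j\ge0$ form the \emph{target}, which is initially at rest with all beads just touching.

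The existence and decay of solitary waves in a uniform chain are proved in \cite{FW,MacKay,EP,SK}. Interfaces have been studied by experiment and simulation \cite{NLS,Vergara,NDHJ}, as has reflection from walls and elastic bodies \cite{Job05,Yang}. The usual theory replaces each solitary wave by a quasi-particle and imposes conservation of energy and momentum \cite{NLS,Job07,Tichler}. It works well at mass interfaces, but it assumes the form of the outgoing waves.

Keki\'c and Van Gorder \cite{KV} introduced interfaces at which the exponent changes from $n_1$ to $n_2$. Their simulations show mostly transmission for $n_2>n_1$, and strong reflection with a transmitted multipulse for $n_2<n_1$. They fitted the reflected energy by a function of $(n_1-1.65)/(n_2-1.65)$ and attributed it to a block of target beads moving as one. The size of the block was read from the simulations. We know of no proof of a transmission law for these interfaces.

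Here we prove one law for every target (Theorem~\ref{th:main}). It covers the interfaces, impurities, periodic and random media, and composite interfaces of \cite{KV}. The main difficulty is the gaps. A bead pushed across a gap gains energy however stiff the target is, and the energy does not bound the gaps. Indeed, the rigid limit of a one-sided contact can have non-unique motions \cite{Sch}. We control the gaps with an energy corrected by the work of the interface contact, in the spirit of the relative energy method \cite{Daf}. The quantity $\Lambda$ in our law has a linear ancestor: up to universal factors, it is the dynamic compliance of a Krein string at unit imaginary frequency \cite{KK,KW}. That spectral theory is not available for the present chain.

Section 2 scales the model and states the law, and Section 3 proves it. Sections 4--7 apply it to exponent interfaces, periodic targets, disordered targets and composite interfaces. Section 8 discusses what remains open. Two supporting proofs are given in the appendices.

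\section{Non-dimensional model and transmission law}

Let $E$ be the incident energy. We measure mass in units of $m$, length in units of $A=(E/(n_1a))^{1/n_1}$ and time in units of $A\sqrt{m/E}$. The total energy is then $1$, and
\begin{equation}\label{eom}
 \mu_j\ddot u_j=f_{j-1}-f_j,\qquad f_j=y_j^{\nu_j-1},\qquad
 V_j=\frac{d_j}{\nu_j}y_j^{\nu_j},\qquad y_j=\frac{(\delta_j)_+}{d_j}.
\end{equation}
Here $\mu_j$ is the scaled mass, $V_j$ is the contact energy, and
\begin{equation}\label{dj}
 d_j=\Big(\frac{n_1a}{\nu_ja_j}\Big)^{1/(\nu_j-1)}A^{\beta(\nu_j)},\qquad
 \beta(\nu)=\frac{n_1-\nu}{\nu-1},
\end{equation}
is the overlap of contact $j$ under unit force. For $j<0$ we have $\mu_j=d_j=1$.

Fix $\bar\nu\ge2$. We allow any target with $2\le\nu_j\le\bar\nu$ and $\mu_0\ge1$ whose $\mu_j$ and $d_j$ lie between two positive numbers. Those two numbers serve only to make \eqref{eom} well posed, and no estimate depends on them. The transmitted fraction of the energy is
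\[
 T(t)=\sum_{j\ge0}\big(\tfrac12\mu_jv_j^2+V_j\big).
\]
We summarise the target by
\begin{equation}\label{Lambda}
 \Lambda=\min_{k\ge0}\Big(\frac1{M_k}+R_k\Big)\in(0,1],\qquad
 M_k=\sum_{j=0}^{k}\mu_j,\qquad R_k=\sum_{j=0}^{k-1}d_j .
\end{equation}
The two terms measure the two ways in which a block can yield: by moving and by being compressed.

We consider two incident pulses, each starting at a time $t_-$.
\begin{enumerate}
\item[(i)] \emph{An exact solitary wave}, with $t_-=-\infty$. By \cite{FW,MacKay,EP,SK} and scaling, the uniform chain has a solution $u_j=\Phi(t-j\tau)$ of energy $1$, where $\tau>0$, $\Phi(-\infty)=0$, and $\Phi'$ decays faster than every exponential. The incident medium is semi-infinite, and we take the solution that approaches this wave faster than every exponential as $t\to-\infty$. It is constructed in Appendix A.
\item[(ii)] \emph{A struck chain}, as in \cite{KV}, with $t_-=0$. The incident medium consists of beads $-N,\dots,-1$, with $f_{-N-1}=0$. Initially $v_{-N}=\sqrt2$, and all other velocities and all displacements vanish.
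\end{enumerate}

Write $z=u_{-1}$. A superscript $*$ denotes the motion of the same pulse when the target is replaced by a rigid wall, $u_0\equiv0$. Put
\[
 t_1=\inf\{t>t_-:z^*(t)\le0\},\qquad t_2=\inf\{t>t_1:z^*(t)\ge0\},
\]
with $\inf\emptyset=\infty$. Lemma~\ref{lem:rise} shows that $t_1>t_-$. Thus the first impact on the wall ends at $t_1$, and the last bead does not touch the wall again before $t_2$.

Throughout, $t_*$ is a finite observation time. The positive constants $c,C,K,\theta$ depend only on the scaled incident pulse, $\bar\nu$ and $t_*$, and \emph{not on the target}. We write $X\asymp Y$ for $cY\le X\le CY$. When a result is expressed through $A$ or $E$, the constants may also depend on the fixed prefactors and exponents.

\begin{theorem}\label{th:main}
Let $t_-<t_*<t_2$. For either pulse and every target:
\begin{enumerate}
\item[(a)] $c\Lambda\le\sup_{t\le t_*}T(t)\le C\Lambda$;
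\item[(b)] $T(t_*)\ge c/M_k$ for every $k$ with $R_{k+1}\ge K\Lambda$;
\item[(c)] $T(t_*)\asymp\Lambda$ if $\mu_j$ is non-increasing and $d_j$ is non-decreasing for $j\ge0$.
\end{enumerate}
\end{theorem}

Part (a) gives the greatest energy that the target takes up. Parts (b) and (c) bound the energy that it still holds at $t_*$, which may be after unloading. The next result covers all later impacts.

\begin{theorem}\label{th:late}
\begin{enumerate}
\item[(a)] For either pulse and any finite $t_*$, we have $T+|u_0|\le C\Lambda^\theta$ on $(t_-,t_*]$.
\item[(b)] For a struck chain, $c\Lambda\le\sup_{0<t<\infty}T(t)\le C\Lambda^\theta$, with constants depending only on $n_1$, $N$ and $\bar\nu$. If $t_2=\infty$, one may take $\theta=1$.
\end{enumerate}
\end{theorem}

\section{Energy and momentum transfer at the interface}

Let $p=n_1-1>1$, $f(x)=x_+^p$ and $V(x)=x_+^{p+1}/(p+1)$. The force on the target and its time integrals are
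\[
 F=f(z-u_0),\qquad I(t)=\int_{t_-}^tF,\qquad J(t)=\int_{t_-}^tI .
\]
Conservation of energy gives $|v_j|\le\sqrt2$ for $j\le0$, and $\delta_j\le b:=n_1^{1/n_1}$ for $j<0$. Since $\dot T=Fv_0$ and $|v_0|\le\sqrt{2T}$,
\begin{equation}\label{basic}
 \sqrt{2T(t)}\le\sqrt{2T(s)}+\int_s^tF\quad(s<t),\qquad \sqrt{2T}\le I,\qquad |u_0|\le J .
\end{equation}
Let $\omega(t)=e^t$ in case (i) and $\omega(t)=t$ in case (ii). Every positive power of $\omega$ is integrable on $(t_-,t_*]$. Let $\|\cdot\|$ be the $\ell^2$ norm over $j<0$. The following lemma is proved in Appendix A.

\begin{lemma}\label{lem:wall}
On $(t_-,t_*]$ we have $|z|+F+I+J\le C\omega$, also for the wall. If $\epsilon=\sup_{t\le t_*}|u_0|$, then on this interval
\[
 \|u-u^*\|+\|v-v^*\|+|I-I^*|\le C\epsilon^{1/2}.
\]
In case (ii), $\epsilon^{1/2}$ may be replaced by $\epsilon$.
\end{lemma}

\subsection{Two inequalities for the target}

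The first inequality limits how far bead $0$ can advance. Let $X_k=M_k^{-1}\sum_{j=0}^k\mu_ju_j$. We have $y_j\le1+y_j^{\nu_j/2}$ and $\sum_{j\ge0}d_jy_j^{\nu_j}\le\bar\nu T$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{block}
 u_0-X_k\le\sum_{j=0}^{k-1}d_jy_j\le R_k+\sqrt{\bar\nu R_kT},\qquad |\dot X_k|\le\sqrt{2T/M_k}.
\end{equation}
Taking the minimising $k$ in \eqref{Lambda}, we obtain
\begin{equation}\label{advance}
 u_0(t)\le\Lambda+\sqrt{\bar\nu\Lambda T(t)}+\int_{t_-}^t\sqrt{2\Lambda T}.
\end{equation}

The second limits how fast momentum can spread. Define
\begin{equation}\label{Pk}
 P_k=\sum_{i=0}^k\frac{d_i}{R_{k+1}}\sum_{j=0}^i\mu_jv_j,
 \qquad\text{so that}\qquad
 \dot P_k=F-\frac1{R_{k+1}}\sum_{i=0}^kd_if_i .
\end{equation}
This is an average of the momenta of leading blocks, so $|P_k|\le\sqrt{2M_kT}$. Using $f_i\le y_i^{\nu_i/2}+y_i^{\nu_i}$ and Cauchy--Schwarz again,
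\begin{equation}\label{spread}
 I(t)\le P_k(t)+\int_{t_-}^t\big(\sqrt Q+Q\big),\qquad Q=\frac{\bar\nu T}{R_{k+1}} .
\end{equation}

\subsection{Control of the gaps}

Inequality \eqref{advance} does not stop bead $0$ from retreating and opening a gap. To control this we introduce
\[
 G=f(z),\qquad H=T+V(z-u_0)-V(z).
\]
Convexity of $V$ and the identity $\dot T=Fv_0$ give
\begin{equation}\label{H}
 0\le T\le H+Gu_0,\qquad \dot H=(F-G)\dot z .
\end{equation}
The velocity $v_0$, which may oscillate rapidly, has cancelled.

If $u_0\ge0$, then $-Cu_0\le F-G\le0$. If $u_0<0$, then $F\ge G$, and for $z>0$
\[
 F-G=\int_z^{z-u_0}px^{p-1}\,dx\le\frac pz\int_z^{z-u_0}x^p\,dx\le\frac pzH .
\]
Hence, whenever $z>0$ or $\dot z\le0$,
\begin{equation}\label{dH}
 \dot H\le C(-\dot z)_+(u_0)_++p\,\frac{(\dot z)_+}{z}\,H_+ ,
\end{equation}
where the last term is read as zero if $\dot z\le0$. Its coefficient is not integrable as the pulse arrives, so this stage needs separate treatment.

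\begin{lemma}\label{lem:rise}
There is a time $t_0\in(t_-,t_*]$, independent of the target, such that on $(t_-,t_0]$
\[
 z>0,\qquad \dot z>0,\qquad H\le0,\qquad 0\le u_0\le C\Lambda,\qquad T\le Gu_0 .
\]
The first two inequalities also hold for the wall.
\end{lemma}

\begin{proof}
Put $Y=z+J$. Then $\ddot Y=f_{-2}\ge0$, $Y(t_-)=0$ and $\dot Y(t_-)\ge0$. So $Y$ and $\dot Y$ are non-negative and non-decreasing. By \eqref{basic}, $z-u_0\le Y$, and hence $F\le Y^p$.

We first show that $Y>0$. If $Y(t)=0$, then $f_{-1}$ and $u_0$ vanish up to time $t$. Suppose that $f_j$ and $u_{j+1}$ vanish up to time $t$. Then $u_j\le0$, while $\ddot u_j=f_{j-1}\ge0$, $u_j(t_-)=0$ and $v_j(t_-)\ge0$. Thus $u_j$ and $f_{j-1}$ vanish too. By induction the whole incident medium is at rest, which is false.

Let $\gamma=(p-1)/4$. Lemma~\ref{lem:wall} gives $\int_{t_-}^{t_*}Y^\gamma\le C$. By monotonicity of $Y$ and $\dot Y$,
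\[
 I\le CY^{1+3\gamma},\qquad J\le CY^{1+2\gamma},\qquad
 Y^{1+\gamma}=(1+\gamma)\int_{t_-}^tY^\gamma\dot Y\le C\dot Y .
\]
Since $Y\le C\omega$, we can choose $t_0$ so that $J\le Y/2$ and $I\le\dot Y/2$ on $(t_-,t_0]$. There $z\ge Y/2>0$ and $\dot z\ge\dot Y/2>0$. The argument so far applies equally to the wall.

Now \eqref{dH} reads $\dot H\le(\dot G/G)H_+$, so $H_+/G$ is non-increasing. Moreover $H\le\frac12I^2+Y^pJ$, so $H_+/G\le CY^{1+2\gamma}\to0$ as $t\to t_-$. Therefore $H\le0$, and \eqref{H} gives $u_0\ge0$ and $T\le Gu_0$.

Finally, let $U=\sup_{t\le t_0}u_0$. Then $T\le C\omega^pU$, and \eqref{advance} gives $U\le\Lambda+C\sqrt{\Lambda U}$. Hence $U\le C\Lambda$.
\end{proof}

Appendix B continues this estimate through any number of impacts, with a loss in the exponent. This proves Theorem~\ref{th:late}(a), without using Theorem~\ref{th:main}. Together with Lemma~\ref{lem:wall}, it shows that
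\begin{equation}\label{conv}
 u_0\to0,\qquad z\to z^*,\qquad \dot z\to\dot z^*,\qquad I\to I^*\qquad\text{as }\Lambda\to0,
\end{equation}
uniformly on $(t_-,t_*]$ and over all targets.

\subsection{The first impact}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Upper bound.} We show that
\begin{equation}\label{upper}
 T\le C\Lambda\,\omega^p\quad\text{on }(t_-,t_*].
\end{equation}
Lemma~\ref{lem:rise} covers $t\le t_0$. Since $T\le1$, we may assume that $\Lambda$ is small.

If $t_1\le t_*$, then $t_1<t_2$, and $z^*$ is negative and convex on $(t_1,t_2)$. Hence $\dot z^*(t_1)<0$. In all cases, then, $z^*$ has at most one zero in $[t_0,t_*]$, and its slope there is negative. By \eqref{conv}, at each time in $[t_0,t_*]$ at least one of the following holds:
\[
 z\ge c,\qquad\text{or}\qquad\dot z\le0,\qquad\text{or}\qquad z\le-c\ \text{ and }\ |u_0|\le c .
\]
In the last case $F=G=0$. In the first two \eqref{dH} applies. Thus
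\begin{equation}\label{gron}
 \dot H\le CH_++C(u_0)_+\quad\text{on }[t_0,t_*].
\end{equation}
Let $U=\sup_{t\le t_*}u_0$. Since $H(t_0)\le0$, Gronwall's inequality gives $H\le CU$. By \eqref{H} and Lemma~\ref{lem:rise}, $T\le C\omega^pU$ on all of $(t_-,t_*]$. As before, \eqref{advance} gives $U\le C\Lambda$, which proves \eqref{upper}.

\emph{The impulse is not small.} We have $I\le\min(I(t_*),C\omega)\le C\sqrt{I(t_*)\omega}$, so $|u_0|\le J\le CI(t_*)^{1/2}$. Lemma~\ref{lem:wall} then gives
\[
 0<I^*(t_*)\le I(t_*)+CI(t_*)^{1/4}.
\]
Hence $I(t_*)\ge c$ for every target.

\emph{Part (a).} Let $k$ be the largest index with $R_k\le\Lambda/2$. By \eqref{Lambda},
\begin{equation}\label{kchoice}
 M_k\le2/\Lambda,\qquad R_{k+1}>\Lambda/2 .
\end{equation}
Write $\sup_{t\le t_*}T=\alpha\Lambda$. Then $P_k\le2\sqrt\alpha$. The geometric mean of the bounds $T\le\alpha\Lambda$ and \eqref{upper} gives $Q\le C\alpha^{1/2}\omega^{p/2}$. So \eqref{spread} yields $c\le C(\alpha^{1/4}+\alpha^{1/2})$, and $\alpha\ge c$.

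\emph{Part (b).} If $R_{k+1}\ge K\Lambda$, then $Q\le C\omega^p/K$. For a large enough $K$, \eqref{spread} gives
\begin{equation}\label{half}
 \sqrt{2M_kT(t_*)}\ge P_k(t_*)\ge\tfrac12I(t_*)\ge c .
\end{equation}

\emph{Part (c).} Take $k$ as in \eqref{kchoice}, and put $i=\lceil2K\rceil$ and $k'+1=i(k+1)$. The monotonicity assumptions give $R_{k'+1}\ge iR_{k+1}\ge K\Lambda$ and $M_{k'}\le iM_k\le2i/\Lambda$. Now apply (b) with $k'$.
\end{proof}

\subsection{Arbitrarily long times}

\begin{proof}[Proof of Theorem~\ref{th:late}(b)]
We start with the classical argument that a finite repulsive chain sorts its velocities (compare \cite{Moser}). In the wall problem, each sum $\sum_{i\le j}v_i^*$ with $j<0$ is bounded and has derivative $-f_j^*\le0$. So $v_j^*$ has a limit $w_j$. Also $f_j^*$ is integrable and Lipschitz in time, so it tends to zero. Since overlaps are bounded above,
\[
 w_{-N}\le\dots\le w_{-1}\le w_0:=0 .
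\]
Group the beads with equal $w_j$, counting the wall in the group with $w_j=0$. After a finite time $t_3$, different groups no longer touch. Each group then conserves its energy in the frame moving with velocity $w_j$. This energy tends to zero, so it is zero. Thus $v_j^*(t_3)=w_j$ and $\delta_j^*(t_3)\le0$ for all $j<0$.

For the actual chain, define
\[
 D=T+\sum_{j<0}\big(V_j+\tfrac12(v_j-w_j)^2\big)
  =1-\sum_{j<0}w_jv_j+\tfrac12\sum_{j<0}w_j^2 .
\]
Then $\dot D=-\sum_{j<0}(w_{j+1}-w_j)f_j\le0$. Apply Lemma~\ref{lem:wall} on $[0,t_3]$, where $\epsilon\le t_3\max_{t\le t_3}\sqrt{2T}$. For all $t\ge t_3$ we obtain
\[
 T(t)\le D(t_3)\le T(t_3)+C\epsilon^2\le C\max_{s\le t_3}T(s).
\]
The upper bound follows from Theorem~\ref{th:late}(a), or from Theorem~\ref{th:main}(a) if $t_2=\infty$. The lower bound follows from Theorem~\ref{th:main}(a).
\end{proof}

\section{Interfaces between two interaction exponents}

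In Sections 4--7 we fix $t_*\in(t_-,t_2)$. Masses equal $1$ unless stated otherwise.

Let the target be uniform, with $\nu_j=n_2$ and $d_j=d$. If $d\ge1$, then $\Lambda=1$. If $d\le1$, then $1/(k+1)+kd\ge2\sqrt d-d\ge\sqrt d$, and $k=\lfloor d^{-1/2}\rfloor$ gives $\Lambda\le2\sqrt d$. Theorem~\ref{th:main}(c) and \eqref{dj} now give, for all $E>0$,
\begin{equation}\label{law}
 T(t_*)\asymp\min\{1,\sqrt d\}\asymp\min\{1,E^{(\xi-1)/2}\},\qquad
 \xi=\frac{1-1/n_1}{1-1/n_2}.
\end{equation}

\subsection{A larger exponent in the target}

For $n_2>n_1$ and small $E$ we have $d\ge1$, so the transmitted fraction is bounded below. A collision in this soft target lasts a time of order $d^{1-1/n_2}$, and the lower bound persists on that longer scale. Indeed, \eqref{Pk}, H\"older's inequality and $T\le1$ give
\[
 \dot P_k\ge-\Big(\frac{n_2}{(k+1)d}\Big)^{1-1/n_2}.
\]
Given $L>0$, choose $k$ large in terms of $L$, independently of $d$. By \eqref{half}, $P_k\ge I(t_*)/4$ for $t_*\le t\le t_*+Ld^{1-1/n_2}$. Hence $T\ge c_L>0$ on this interval, uniformly in $d\ge1$.

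\subsection{A smaller exponent in the target}

For $n_2<n_1$, \eqref{law} becomes
\begin{equation}\label{small}
 T(t_*)\asymp E^{\frac{n_1-n_2}{2n_1(n_2-1)}}\qquad\text{as }E\to0 .
\end{equation}
For example, $(n_1,n_2)=(3,5/2)$ gives $E^{1/18}$. An impedance estimate for long waves would suggest the same power, but no long-wave assumption has been made.

The interface therefore rectifies weak pulses: the ratio of the fractions transmitted in the two directions is unbounded as $E\to0$. Within the model, \eqref{law} also shows that the favoured direction reverses as $E\to\infty$. In particular, no function of $n_1$ and $n_2$ alone describes the transmission.

The law also suggests where the fitted constant in \cite{KV} comes from. Those simulations use one small impact energy. By \eqref{small}, the contours of constant transmission then follow the level curves of $\xi$, to leading order in $|\log E|$. Along these curves
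\[
 \frac{dn_1}{n_1(n_1-1)}=\frac{dn_2}{n_2(n_2-1)} .
\]
The tangent at $(n_1,n_2)$ therefore meets the diagonal at the coordinate
\[
 \frac{n_1n_2}{n_1+n_2-1}.
\]
At the main example $(3,5/2)$ of \cite{KV} this equals $5/3$, against the fitted value $1.65$. This comparison is an interpretation rather than a theorem. The constants in \eqref{small} depend on the exponents, and \cite{KV} measures only the leading reflected wave.

\subsection{The size of the quasi-particle}

Let $\mathcal M$ be the least mass of a set of target beads that carries at least half of the delivered impulse $I(t_*)$ at time $t_*$. By Cauchy--Schwarz, $\mathcal M\ge I(t_*)^2/(8T(t_*))\ge c/\Lambda$. Conversely, $P_{k'}$ is an average of block momenta, so \eqref{half} and the proof of Theorem~\ref{th:main}(c) give $\mathcal M\le M_{k'}\le C/\Lambda$. Thus, for $d\le1$,
\begin{equation}\label{size}
 \mathcal M\asymp d^{-1/2}.
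\end{equation}

The parameters of \cite{KV} give $E\approx1.2\times10^{-5}$ and $a=a_j\approx3.0\times10^9$ in SI units. For exponents $(3,5/2)$, substitution in \eqref{dj} gives $d^{-1/2}\approx6$. This is the order of the 8--9 beads reported there.

This also shows why a single transmitted wave cannot suffice. By scaling, a solitary wave of momentum $P$ has energy $P^2/(2m_{\rm eff})$, where $m_{\rm eff}$ depends only on $n_2$ \cite{Job07,Tichler}. Any train of separated solitary waves with total momentum at least $c$ and energy at most $C\sqrt d$ must therefore contain at least $cd^{-1/2}$ waves. We do not prove that the transmitted pulse resolves into such a train.

\section{Periodic targets}

Let the target contacts alternate between exponents $n_a\ne n_b$, and let $d$ be the larger of the two values of $d_j$. Then $\lfloor k/2\rfloor d\le R_k\le kd$, so $\Lambda\asymp\min\{1,\sqrt d\}$. The choice $k+1=2\lceil K\Lambda/d\rceil$ satisfies $R_{k+1}\ge K\Lambda$ and $M_k\le C/\Lambda$. Parts (a) and (b) of Theorem~\ref{th:main} give $T(t_*)\asymp\min\{1,\sqrt d\}$.

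Since $\beta$ is decreasing, the contact with the larger exponent is the softer one at small amplitude. Hence \eqref{law} holds as $E\to0$ with $n_2=\max(n_a,n_b)$. For transmission, this proves the dominance of the larger exponent that was observed for propagation in \cite{KV}.

\section{Local and global disorder in the target}

\subsection{Impurities}

Let the first $\ell$ target contacts have exponent $n_2$ and $d_j=d\le1$, and let the incident medium resume beyond them. For $k>\ell$ we have $R_k\ge1$, so the minimum in \eqref{Lambda} has $k\le\ell$. The calculation of Section 4 and Theorem~\ref{th:main}(c) give
\begin{equation}\label{imp}
 T(t_*)\asymp\frac1{\ell+1}+\sqrt d,
\end{equation}
uniformly in $\ell$ and $d$. When the first term dominates, we can find the exact constant. The following result holds for general targets, with general masses.

\begin{theorem}\label{th:rigid}
Consider a sequence of targets and indices $k$ such that $M_k\to\infty$, $M_kR_k\to0$ and $M_kd_k\to\infty$. Then $M_kT(t_*)\to\frac12I^*(t_*)^2$.
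\end{theorem}

\begin{proof}
Write $M=M_k$ and $X=X_k$. Eventually $\Lambda\le2/M$, so \eqref{conv} holds and $MT\le C\omega^p$. From $d_ky_k^{\nu_k}\le\bar\nu T$ we get $f_k\le o(1)\,\omega^{p/2}$. The identity $M\ddot X=F-f_k$ then gives
\[
 M\dot X\to I^*,\qquad MX\le J\le C\omega,\qquad X\to0\ \text{in }C^1 .
\]
Pass to the frame of the block by setting
\[
 \tilde u=u_0-X,\qquad \tilde z=z-X,\qquad \tilde T=T-\tfrac12M\dot X^2\ge0 .
\]
It suffices to show that $M\tilde T(t_*)\to0$. By \eqref{block}, $\tilde u_+=o(1/M)$ uniformly in time. Define $\tilde G$ and $\tilde H$ from the new variables as in Section 3.2. Direct differentiation gives
\[
 \frac{d\tilde H}{dt}=(F-\tilde G)\frac{d\tilde z}{dt}+f_k\dot X,\qquad f_k\dot X=o(1/M).
\]
Thus \eqref{dH} and \eqref{gron} hold in the new variables, with all source terms $o(1/M)$.

Fix $s\in(t_-,t_0]$. At time $s$, Lemma~\ref{lem:rise} gives $X+\tilde u=u_0\ge0$, so $Mu_0+M|\tilde u|\le C\omega(s)+o(1)$. It also gives $\tilde H\le Gu_0+\max(F,\tilde G)|\tilde u|$. Hence
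\[
 \limsup M\tilde H_+(s)\le CF^*(s)\,\omega(s).
\]
On $[s,t_0]$, the function $\tilde z$ is eventually positive and increasing. The Gronwall factor in \eqref{dH} is then $\tilde G(t_0)/\tilde G(s)$, which tends to $F^*(t_0)/F^*(s)$. On $[t_0,t_*]$ the factor is at most $C$. Therefore $\limsup M\tilde H_+(t_*)\le C\omega(s)$, with $C$ independent of $s$. Let $s\to t_-$ and use $\tilde T\le\tilde H+\tilde G\tilde u$.
\end{proof}

For $1\ll\ell\ll d^{-1/2}$, taking $k=\ell$ gives
\[
 T(t_*)\sim\frac{I^*(t_*)^2}{2(\ell+1)} .
\]
This is the energy of one rigid particle of mass $\ell+1$, as proposed in \cite{KV}. The upper limit on $\ell$ has the right order: for $\ell\gg d^{-1/2}$, \eqref{imp} shows that the rigid formula is too small by an unbounded factor.

\subsection{Random exponents}

Let the target have a common prefactor and independent exponents, uniformly distributed on $[\nu_-,\nu_+]$, where $2\le\nu_-<\nu_+<n_1$. Since $\beta'$ is negative and bounded away from zero on this interval, the mean of $d_j$ satisfies
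\[
 \bar d\asymp A^{\beta(\nu_+)}/|\log A|\qquad\text{as }A\to0 .
\]
Also $d_j\le C\bar d\,|\log A|$, so $\operatorname{Var}R_k\le Ck\bar d^{\,2}|\log A|$. By Chebyshev's inequality, the bound $|R_k-k\bar d|\le k\bar d/2$ fails with probability at most $C|\log A|/k$.

Take $k_0=\lceil\bar d^{-1/2}\rceil$, for which this probability tends to zero. Monotonicity of $M_k$ and $R_k$ gives
\[
 \min(1/M_{k_0},R_{k_0})\le\Lambda\le1/M_{k_0}+R_{k_0},
\]
so $\Lambda\asymp\bar d^{1/2}$. The same concentration bound at a large fixed multiple of $k_0$ verifies the hypothesis of Theorem~\ref{th:main}(b). Hence, with probability tending to one,
\begin{equation}
 T(t_*)\asymp\frac{A^{\beta(\nu_+)/2}}{\sqrt{|\log A|}} .
\end{equation}
The power is set by the largest exponent in the distribution, rather than by the mean.

\section{Interfaces in both mass and exponent}

Let the target have $\nu_j=n_2$, $d_j=d$ and $\mu_j=\mu$ for $j\ge1$. We give the interface bead the larger of the two masses, $\mu_0=\max(1,\mu)$. Then
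\begin{equation}
 T(t_*)\asymp\Lambda\asymp\min\Big\{1,\ \frac1\mu,\ \sqrt{\frac d\mu}\Big\}.
\end{equation}
The first relation is Theorem~\ref{th:main}(c). The lower bound on $\Lambda$ follows from $M_k\le2\max(\mu_0,k\mu)$. For the upper bound take $k=0$, unless $\sqrt{d/\mu}<1/\mu_0$. In that case $\mu d<1$, and we take $k=\lceil(\mu d)^{-1/2}\rceil$.

For light beads, $\mu<1$, transmission is therefore small exactly when $d\ll\mu$. Lighter beads offset a smaller exponent, as seen in \cite{KV}, and the crossover lies at $\mu\asymp E^{\xi-1}$.

\section{Discussion}

The energy that a pulse delivers in its first impact is determined, up to constants, by the static quantity $\Lambda$. The optimal block in \eqref{Lambda} balances inertia against compressibility, which gives a precise meaning to the quasi-particle of \cite{KV}. A difference of exponents acts through a stiffness contrast that depends on the amplitude. Varying the impact energy would test the prediction \eqref{law}, although a wide range is needed because the power is small.

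The results have several limits. The constants are not evaluated, except in Theorem~\ref{th:rigid}. For a soft target we prove that transmission is bounded below, but not that it is close to one. After a second impact the upper bound weakens from $\Lambda$ to $\Lambda^\theta$, because we cannot exclude wide gaps opening between impacts. The bound that is uniform for all time is proved only for a finite incident chain. Finally, we have treated the energy that enters a periodic or random medium, and not its later propagation there.

A natural next question is whether $T(t_*)/\sqrt d$ has a limit at a uniform interface as $d\to0$. We expect this to require a description of the dispersive shock that forms in the target.

\appendix

\section{Construction of solutions and comparison with the wall}

For a fixed target, the accelerations in \eqref{eom} are Lipschitz functions of an $\ell^2$ perturbation of the displacements, on bounded sets. Conservation of energy bounds the velocities in $\ell^2$. So local solutions continue for all time.

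In case (i), let $\bar u_j=\Phi(t-j\tau)$ for $j<0$ and $\bar u_j=0$ for $j\ge0$. This solves \eqref{eom} up to a residual at $j=-1,0$, which is $O(e^{\lambda t})$ for every $\lambda>0$. The operator
\[
 \mathcal Jg(t)=\int_{-\infty}^t(t-s)g(s)\,ds
\]
has norm $\lambda^{-2}$ for $|g|_\lambda=\sup_{t\le t'}e^{-\lambda t}|g(t)|$, where $g$ may take scalar or $\ell^2$ values. For large $\lambda$ and sufficiently negative $t'$, the twice integrated equation for $u-\bar u$ is therefore a contraction. By uniqueness, the solutions for different large $\lambda$ agree. The energy tends to $1$ as $t\to-\infty$, so it equals $1$. The wall solution is constructed in the same way.

\begin{proof}[Proof of Lemma~\ref{lem:wall}]
The overlaps with $j<0$ are at most $b$ for the actual motion, the wall motion and the solitary wave. On $(-\infty,b]$, the Lipschitz constant of $f$ depends only on $p$.

In case (ii), $|z|$ and $|u_0|$ are at most $\sqrt2\,t$, which gives the first claim. The second is Gronwall's inequality for the beads $j<0$, with $u_0$ regarded as an input.

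In case (i), put $\rho=\|u-\bar u\|+|u_0|$. Use the equations for $j<0$, together with $|u_0|\le\mathcal JF$ and $F\le b^{p-1}(|z|+|u_0|)$. They give
\[
 \rho\le C_p\,\mathcal J\big(\rho+|\Phi|+|\Phi(\cdot+\tau)|\big),\qquad
 \|u-u^*\|\le C_p\,\mathcal J\big(\|u-u^*\|+|u_0|\big),
\]
where $C_p$ depends only on $p$. Take $t'=t_*$ and fix $\lambda\ge1$ with $\lambda^2\ge2C_p$. All the weighted norms are finite by construction.

The first inequality gives $|\rho|_{2\lambda}\le C$, which implies the first claim. It also gives $|u_0|\le\min(\epsilon,Ce^{2\lambda t})\le C\epsilon^{1/2}e^{\lambda t}$. The second inequality then bounds $\|u-u^*\|$, and hence the differences of the forces, by $C\epsilon^{1/2}e^{\lambda t}$. One integration bounds $\|v-v^*\|$ and $|I-I^*|$.
\end{proof}

\section{Stability under repeated impacts}

\begin{proof}[Proof of Theorem~\ref{th:late}(a)]
By \eqref{basic}, Lemma~\ref{lem:wall} and \eqref{advance}, we have $u_0\le C\sqrt\Lambda$ on $(t_-,t_*]$. Put $B=3b^{p-1}$ and $h=1/(1+B)<1/4$. We claim that, for $s\in[t_0,t_*]$ and $\eta\ge\sqrt\Lambda$,
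\begin{equation}\label{step}
 T(s)+|u_0(s)|\le\eta\quad\Longrightarrow\quad
 T+|u_0|\le C\sqrt\eta\ \text{ on }[s,\min(s+h,t_*)].
\end{equation}
Lemma~\ref{lem:rise} supplies the hypothesis at $s=t_0$ with $\eta=C\sqrt\Lambda$. Finitely many applications of \eqref{step} then prove the theorem.

Since $T+|u_0|\le C$, we may assume that $\eta$ is small. Put $\sigma=\eta^{1/(2p)}$, so that $\sqrt\eta=\sigma^p=o(\sigma)$. Note that $H(s)\le C\eta$, and that $u_0\le C\eta$ throughout. We divide the interval into three successive stages, any of which may be empty.

\emph{Stage 1} lasts until the first time at which $z\le\sigma$ or $\dot z\ge0$. During it, \eqref{dH} and \eqref{H} give $H\le C\eta$ and $T\le C\eta$. Since $|v_0|\le\sqrt{2T}$, also $|u_0|\le C\sqrt\eta$.

\emph{Stage 2} then lasts as long as $z\le\sigma$. While $|u_0|\le\sigma$, we have $F\le(2\sigma)^p=C\sqrt\eta$. So \eqref{basic} gives $T\le C\eta$, and hence $|u_0|\le C\sqrt\eta<\sigma$. By continuity these bounds hold throughout the stage. Also $H\le T+(2\sigma)^p|u_0|\le C\eta$.

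\emph{Stage 3} is the rest of the interval. It begins with $z\ge\sigma$, $\dot z\ge0$ and $H_+/G\le C\sqrt\eta$. Suppose, up to some time, that
\begin{equation}\label{boot}
 z\ge\sigma/2,\qquad u_0\ge-\sigma .
\end{equation}
Then $z-u_0\le\min(b,3z)$, so $\ddot z\ge-F\ge-Bz$. The ratio $r=\dot z/z$ therefore satisfies $\dot r\ge-B-r^2$, and needs a time at least $h$ to fall from $0$ to $-1$. Hence $r\ge-1$ and $z\ge\sigma e^{-h}>\sigma/2$. Since $\dot G/G=pr$, \eqref{dH} gives, almost everywhere,
\[
 \frac{d}{dt}\frac{H_+}{G}\le p(r_+-r)\frac{H_+}{G}+\frac{C\eta}{G}
 \le p\,\frac{H_+}{G}+C\sqrt\eta .
\]
Thus $H\le C\sqrt\eta\,G$. By \eqref{H}, $u_0\ge-C\sqrt\eta>-\sigma$ and $T\le C\sqrt\eta$. Both inequalities in \eqref{boot} are therefore strict, so they persist to the end of the interval. This proves \eqref{step}.
\end{proof}

\end{document}
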